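\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\allowdisplaybreaks

\begin{document}

\title[A short proof of the expansion of generalized Bergman kernels]{A short proof of the full off-diagonal expansion of generalized Bergman kernels on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the full off-diagonal asymptotic expansion of the generalized Bergman kernels of the renormalized Bochner Laplacian on a compact symplectic manifold. The expansion is first obtained on test functions and is then made pointwise by a single interpolation with an a priori estimate of the kernels. Apart from standard facts on elliptic operators and Hermite functions, only the spectral gap is used.
\end{abstract}


\maketitle

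\section{Introduction}\label{s:intro}
This paper is devoted to the full off-diagonal asymptotic expansion of generalized Bergman kernels, obtained by Yu.~A.~Kordyukov in \cite{Kor18}. Our purpose is to give a short and self-contained proof of it. We start with the setting. Let $(X,\omega)$ be a compact symplectic manifold, $\dim X=2n$, with a Riemannian metric $g$. Let $L$ be a line bundle and $E$ a vector bundle on $X$, both endowed with Hermitian metrics and Hermitian connections, and suppose that the curvature of $L$ satisfies
\[
\frac{i}{2\pi}R^L=\omega .
\]
Define $J_0\in C^\infty(X,\operatorname{End}(TX))$ by $\omega(u,v)=g(J_0u,v)$, and put
\[
J=J_0(-J_0^2)^{-1/2},\quad \tau=-\pi\operatorname{Tr}[J_0J],\quad
\mu_0=\inf_{u\in TX,\, u\neq0}\frac{iR^L(u,Ju)}{|u|_g^2}>0 .
\]
Writing $\nabla$ for the induced connection on $L^p\otimes E$, we form the renormalized Bochner Laplacian of V.~Guillemin and A.~Uribe \cite{GU},
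\[
\Delta_p=\nabla^*\nabla-p\tau .
\]
It has a spectral gap \cite[Corollary 1.2]{MM02} (see also \cite{GU}): there is $C_L>0$ such that, for all $p\geq1$,
\begin{equation}\label{e:gap}
\sigma(\Delta_p)\subset[-C_L,C_L]\cup[2p\mu_0-C_L,+\infty).
\end{equation}
Let $\mathcal H_p$ be the sum of the eigenspaces of $\Delta_p$ with eigenvalues in $[-C_L,C_L]$, and $P_{\mathcal H_p}$ the orthogonal projection onto it. For an integer $q\geq0$, the generalized Bergman kernel $P_{q,p}(x,x')$ is the kernel of $\Delta_p^qP_{\mathcal H_p}$ with respect to the Riemannian volume $dv_X$.

The expansion is written in normal coordinates. Let $a^X$ be the injectivity radius of $X$. Given $x_0\in X$, we use $\exp_{x_0}$ as a chart on the ball $\{Z\in T_{x_0}X:|Z|<a^X\}$, and trivialize $L$ and $E$ there by parallel transport along the rays issuing from the origin. In this chart $dv_X=\kappa(Z)\,dZ$, where $dZ$ is the Euclidean volume, and $P_{q,p}$ becomes a function $P_{q,p,x_0}(Z,Z')$ with values in $\operatorname{End}(E_{x_0})$.

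The model operator at $x_0$ is
\[
\mathcal L_0=-\sum_{\mu=1}^{2n}\Big(\partial_\mu+\frac12R^L_{x_0}(Z,e_\mu)\Big)^2-\tau(x_0),
\]
where $\{e_\mu\}$ is an orthonormal basis of $T_{x_0}X$ and $\partial_\mu=\partial/\partial Z_\mu$. Put $\mathcal J=-2\pi iJ_0(x_0)$. The orthogonal projection $\mathcal P=\mathcal P_{x_0}$ onto the null space of $\mathcal L_0$ in $L^2(T_{x_0}X,E_{x_0})$ has the kernel
\begin{equation}\label{e:P}
\mathcal P(Z,Z')=\frac{\det_{\mathbb C}\mathcal J}{(2\pi)^n}\exp\Big(-\frac14\big\langle(\mathcal J^2)^{1/2}(Z-Z'),Z-Z'\big\rangle+\frac12\langle\mathcal JZ,Z'\rangle\Big).
\end{equation}
Here $g$ is extended bilinearly, and the determinant is taken on the eigenspace of $J$ with eigenvalue $i$.

We prove the following theorem.

\begin{thm}\label{t:main}
For $q,r\geq0$, there are polynomials $J_{q,r,x_0}(Z,Z')$ with values in $\operatorname{End}(E_{x_0})$, smooth in $x_0$, of degree at most $3r$ and of the parity of $r$, such that the functions $F_{q,r,x_0}=J_{q,r,x_0}\mathcal P_{x_0}$ have the following property. For any $\varepsilon\in(0,a^X)$ there is $c>0$, and for any integers $q,m,m'\geq0$ and $j\geq2q$ there are $C,M>0$, such that
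\begin{multline}\label{e:main}
\sup_{|\alpha|+|\alpha'|\leq m}\Bigg|\frac{\partial^{|\alpha|+|\alpha'|}}{\partial Z^\alpha\partial Z'^{\alpha'}}\Bigg(\frac1{p^n}P_{q,p,x_0}(Z,Z')\\
-\sum_{r=2q}^jF_{q,r,x_0}(\sqrt pZ,\sqrt pZ')\kappa^{-\frac12}(Z)\kappa^{-\frac12}(Z')p^{-\frac r2+q}\Bigg)\Bigg|_{\mathcal C^{m'}(X)}\\
\leq Cp^{-\frac{j-m+1}2+q}(1+\sqrt p|Z|+\sqrt p|Z'|)^M\exp(-c\sqrt{\mu_0p}\,|Z-Z'|)
\end{multline}
for all $p\geq1$, $x_0\in X$ and $Z,Z'\in T_{x_0}X$ with $|Z|,|Z'|<\varepsilon$.
\end{thm}

The subscript $\mathcal C^{m'}(X)$ means that the derivatives in $x_0$ of order at most $m'$ are included. We compute them in local orthonormal frames of $TX$ and $E$. Passing to other frames, or to covariant derivatives, adds to $\partial/\partial x_0$ operators of order zero and vector fields linear in $Z,Z'$, which affects only $C$ and $M$.

Theorem~\ref{t:main} contains \cite[Theorem 1]{Kor18}, where \eqref{e:main} is stated for some $\varepsilon$ and with an additional term $O(p^{-\infty})$ on the right. That result was applied in \cite{Kor18} to Toeplitz operators (see also \cite{ILMM}). It was preceded by the full off-diagonal expansion for the spin$^c$ Dirac operator, due to X.~Dai, K.~Liu and X.~Ma \cite{DLM}, and by the expansion of $P_{q,p}$ in the region $|Z|,|Z'|=O(p^{-1/2})$, due to X.~Ma and G.~Marinescu \cite{MM08}.

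The proof in \cite{Kor18} builds on that of \cite{MM08}. The operator $\Delta_p$ is replaced by an operator on $\mathbb R^{2n}$ which again has a spectral gap, and the two spectral projections are compared by finite propagation speed. The rescaled resolvent is then estimated in weighted Sobolev spaces of all orders by means of iterated commutators, and so are all its derivatives in $x_0$ and in the scaling parameter. This scheme was adapted to manifolds of bounded geometry in \cite{KMM}, with $O(e^{-c_0\sqrt p})$ in place of $O(p^{-\infty})$, and to higher Landau levels in \cite{Kor22}. A different approach to such expansions is due to L.~Charles \cite{Ch1,Ch2}. He develops a symbol calculus for an algebra of operators with Gaussian-type kernels, constructs in it an approximate projection commuting with the Laplacian, and identifies this with the spectral projection.

None of these constructions is needed here. Our observation is that the smallness of the remainder can be proved separately from its regularity and decay. Put $t=p^{-1/2}$, rescale all the variables by $t$, and let $\mathcal R_k$ be the remainder of order $k$. Up to polynomial weights, we prove two crude estimates:
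\begin{itemize}
\item[(a)] all derivatives of $\mathcal R_k$ are $O(e^{-c|Z-Z'|})$, with no gain in $t$;
\item[(b)] $\mathcal R_k$ is $O(t^{k+1})$ on test functions, with no decay and with a loss of $4k+3$ derivatives.
\end{itemize}
Each of them requires only an $L^2$ bound for the resolvent on $X$ itself. Since (a) holds for derivatives of all orders, the loss in (b) does no harm, and every derivative of $\mathcal R_k$ is bounded by the geometric mean of the two bounds. Half of the order in $t$ is lost in this way, and it is recovered by taking $k$ large.

Several ingredients are borrowed, although we include their proofs. The rescaling, the formula for the coefficients and the count of their degrees come from \cite{DLM,MM08}. The exponential estimate behind (a) is, for $q=0$, that of \cite[Theorem 1.2]{KMM}. As in \cite{Kor18,KMM}, it is obtained by conjugation with exponential weights, an idea going back to \cite{CT}. The model resolvent was used as a first approximation to the resolvent on $X$ in \cite{Ch2,Kor22}. Finally, improving a rough asymptotic expansion by interpolation is a classical device in the theory of symbols \cite[Proposition 18.1.4]{Hor}.

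The plan of the paper is the following. In \S\ref{s:rescaling} we rescale the operator. The a priori estimate of the kernels is proved in \S\ref{s:apriori}, and the coefficients are constructed in \S\ref{s:model}. In \S\ref{s:weak} we prove (b). The interpolation is carried out in \S\ref{s:proof}.

\section{Rescaling of the problem}\label{s:rescaling}
In this section, we fix the notation and expand the rescaled operator in powers of $t$.

Fix $q$ and numbers $0<\varepsilon<\varepsilon_1<a^X$. Since $X$ is compact, we may let $x_0$ vary in a coordinate chart over which $TX$, $L$ and $E$ have smooth orthonormal frames. Thus $T_{x_0}X=\mathbb R^{2n}$, $L_{x_0}=\mathbb C$, and $E_{x_0}$ is a fixed Hermitian space. All constants below are uniform for $x_0$ in compact subsets of the chart, and are independent of $p$. Put
\[
t=p^{-1/2},\quad H=t^2\Delta_p,\quad \Pi=P_{\mathcal H_p}.
\]
For each single $p$, estimate \eqref{e:main} holds by compactness. So we assume throughout that $t$ is small, in particular that $C_Lt^2\leq\mu_0/2$. Let $\delta$ be the positively oriented circle $|\lambda|=\mu_0$. By \eqref{e:gap}, for $\lambda\in\delta$ and $k\geq0$,
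\begin{equation}\label{e:riesz}
\|(\lambda-H)^{-1}\|\leq\frac2{\mu_0},\qquad H^k\Pi=\frac1{2\pi i}\int_\delta\lambda^k(\lambda-H)^{-1}d\lambda .
\end{equation}

We now write $Y$ for the normal coordinates at $x_0$, and $Z=Y/t$ for the rescaled ones. The formula
\[
(U_tu)(Y)=t^{-n}\kappa^{-\frac12}(Y)\,u(Y/t)
\]
defines an isometry of $L^2(\{|Z|<a^X/t\},E_{x_0})$ into $L^2(X,L^p\otimes E)$, sections being extended by zero. Let $G=t^{2q}P_{q,p}$ be the kernel of $H^q\Pi$. The operator $U_t^*H^q\Pi U_t$ has the kernel
\begin{equation}\label{e:K}
K_t(x_0,Z,Z')=t^{2n}\kappa^{\frac12}(tZ)\,G_{x_0}(tZ,tZ')\,\kappa^{\frac12}(tZ').
\end{equation}
Since $\kappa=(\det g_{\mu\nu})^{1/2}$, we have $HU_t=U_t\mathcal L_t$ on compactly supported smooth functions, where
\begin{gather}
\mathcal L_t=-\sum_{\mu,\nu}\kappa^{-\frac12}(tZ)\,\nabla_{t,\mu}\,(\kappa g^{\mu\nu})(tZ)\,\nabla_{t,\nu}\,\kappa^{-\frac12}(tZ)-\tau(tZ),\label{e:Lt}\\
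\nabla_{t,\mu}=\partial_\mu+t^{-1}\Gamma^L_\mu(tZ)+t\,\Gamma^E_\mu(tZ),\notag
\end{gather}
and $\Gamma^L$, $\Gamma^E$ are the connection forms. In the radial trivialization,
\begin{equation}\label{e:gauge}
t^{-1}\Gamma^L_\mu(tZ)=\sum_\nu\gamma_{\nu\mu}(tZ)Z_\nu,\qquad \gamma_{\nu\mu}(Y)=\int_0^1s\,R^L_{sY}(\partial_\nu,\partial_\mu)\,ds .
\end{equation}
Hence the coefficients of $\mathcal L_t$ are smooth up to $t=0$, where $\mathcal L_t$ becomes the model operator $\mathcal L_0$.

Choose $\chi\in C_c^\infty(\{|Y|<a^X\})$ equal to $1$ for $|Y|\leq\varepsilon_1$, and put $\chi_t(Z)=\chi(tZ)$. On the Schwartz space $\mathcal S=\mathcal S(\mathbb R^{2n},E_{x_0})$ we use the norms
\[
\|u\|_k=\sum_{|\alpha|+|\beta|\leq k}\|Z^\alpha\partial^\beta u\|_{L^2}.
\]

\begin{lem}\label{l:taylor}
There are operators $\mathcal O_0=\mathcal L_0,\mathcal O_1,\mathcal O_2,\ldots$ with the following properties.
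\begin{itemize}
\item[(i)] $\mathcal O_r$ is a combination of the operators $Z^\alpha\partial^\beta$ with $|\alpha|+|\beta|\leq r+2$ and $|\alpha|+|\beta|\equiv r\pmod2$. Its coefficients belong to $\operatorname{End}(E_{x_0})$ and are smooth in $x_0$.
\item[(ii)] For any $k\geq0$ there is $C>0$ such that, for all $u\in\mathcal S$,
\[
\|\chi_tu-u\|_0+\Big\|\mathcal L_t(\chi_tu)-\sum_{r=0}^kt^r\mathcal O_ru\Big\|_0\leq Ct^{k+1}\|u\|_{k+3}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Insert \eqref{e:gauge} in \eqref{e:Lt} and move the derivatives to the right, using $[\partial_\mu,a(tZ)]=t(\partial_\mu a)(tZ)$ and $[\partial_\mu,Z_\nu]=\delta_{\mu\nu}$. Then $\mathcal L_t\circ\chi_t$ becomes a finite sum of terms
\[
t^h\,a(tZ)\,Z^\alpha\partial^\beta,\qquad h\geq0,\quad h+|\alpha|+|\beta|\in\{0,2\},
\]
where $a(Y)$ is independent of $t$, smooth in $(x_0,Y)$ and compactly supported in $Y$. By Taylor's formula, on the whole of $\mathbb R^{2n}$,
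\[
a(tZ)=\sum_{|\gamma|\leq k}t^{|\gamma|}\frac{\partial^\gamma a(0)}{\gamma!}Z^\gamma+O(t^{k+1}|Z|^{k+1}).
\]
Let $t^r\mathcal O_r$ be the sum of the resulting monomials with $h+|\gamma|=r$. For these, $|\gamma|+|\alpha|+|\beta|$ equals $r-2h$ or $r-2h+2$, which gives (i). The Taylor remainders, and the monomials with $|\gamma|\leq k<h+|\gamma|$, contribute $O(t^{k+1}\|u\|_{k+3})$. Together with $\chi(tZ)=1+O(t^{k+1}|Z|^{k+1})$, this gives (ii).
\end{proof}

\section{A priori estimates of the generalized Bergman kernels}\label{s:apriori}
In this section, we bound the derivatives of $K_t$. The expansion plays no role here. We write $d$ for the Riemannian distance and $B_x$ for the ball in $X$ of radius $t$ centered at $x$.

\begin{lem}\label{l:CT}
There is $c_1>0$ such that, for any $k\geq0$, $x,x'\in X$ and any section $w$ supported in $B_x$,
\[
\|H^k\Pi w\|_{L^2(B_{x'})}\leq C_ke^{-c_1d(x,x')/t}\|w\|_{L^2}.
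\]
\end{lem}

\begin{proof}
Fix a smooth embedding of $X$ in a Euclidean space; it is bi-Lipschitz. Restricting to $X$ a suitable linear form, we get a real function $\varphi$ with $\varphi(x')-\varphi(x)\geq d(x,x')$, whose $C^2$ norm is bounded independently of $x,x'$. Put $f=c_1\varphi/t$ with $0<c_1\leq1$. Then $e^fHe^{-f}=H+V$, where
\[
V=2c_1t\nabla_{\operatorname{grad}\varphi}+c_1t\operatorname{div}\operatorname{grad}\varphi-c_1^2|d\varphi|^2 .
\]
If $\lambda\in\delta$ and $s=(\lambda-H)^{-1}v$, then, by \eqref{e:riesz},
\[
\|t\nabla s\|^2=\langle(H+\tau)s,s\rangle=\langle(\lambda+\tau)s-v,s\rangle\leq C\|v\|^2 .
\]
Therefore $\|V(\lambda-H)^{-1}\|\leq Cc_1\leq1/2$ if $c_1$ is small enough. By the Neumann series, $e^f(\lambda-H)^{-1}e^{-f}=(\lambda-H-V)^{-1}$ has norm at most $4/\mu_0$, and \eqref{e:riesz} gives $\|e^fH^k\Pi e^{-f}\|\leq C_k$. The oscillation of $f$ on $B_x$ and on $B_{x'}$ is bounded, so
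\[
\|H^k\Pi w\|_{L^2(B_{x'})}\leq Ce^{-f(x')}\|e^fH^k\Pi w\|\leq C'_ke^{f(x)-f(x')}\|w\|.\qedhere
\]
\end{proof}

Higher covariant derivatives are formed with the Levi-Civita connection.

\begin{lem}\label{l:cov}
For any $k,k'\geq0$ there is $C>0$ such that, for all $x,x'\in X$,
\[
\big|(t\nabla_x)^k(t\nabla_{x'})^{k'}G(x,x')\big|\leq Ct^{-2n}e^{-c_1d(x,x')/t}.
\]
\end{lem}

\begin{proof}
Take $x_0=x$ in \S\ref{s:rescaling}. On the ball $|Z|<1$, the operator $\mathcal L_t$ is elliptic and its coefficients are bounded in $C^\infty$, uniformly in $x$ and $t$. Fix an integer $N$ with $2N>\max(k,k')+n$. The interior elliptic estimate, applied $N$ times on shrinking balls, and the Sobolev embedding give
\[
\sum_{|\alpha|\leq k}|\partial^\alpha u(0)|\leq C\sum_{h=0}^N\|\mathcal L_t^hu\|_{L^2(\{|Z|<1\})}.
\]
Let $\ell(s)$ be a component of $(t\nabla)^ks(x)$ in an orthonormal basis. For a smooth section $s$, the last inequality with $u=U_t^*s$ yields
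\begin{equation}\label{e:ell}
|\ell(s)|\leq Ct^{-n}\sum_{h=0}^N\|H^hs\|_{L^2(B_x)}.
\end{equation}
The same holds, with $B_{x'}$, for a component $\ell'(s)$ of $(t\nabla)^{k'}s(x')$.

Let $\{s_\nu\}$ be an orthonormal basis of $\mathcal H_p$ with $Hs_\nu=\lambda_\nu s_\nu$. The components of the derivative to be estimated are the numbers $\ell(s)$, where
\[
s=\sum_\nu\lambda_\nu^q\,\overline{\ell'(s_\nu)}\,s_\nu .
\]
For $w$ supported in $B_x$, inequality \eqref{e:ell} for $\ell'$ and Lemma~\ref{l:CT} give
\[
|\langle w,H^hs\rangle|=|\ell'(H^{q+h}\Pi w)|\leq Ct^{-n}e^{-c_1d(x,x')/t}\|w\|.
\]
Thus $\|H^hs\|_{L^2(B_x)}\leq Ct^{-n}e^{-c_1d(x,x')/t}$, and it remains to apply \eqref{e:ell}.
\end{proof}

We pass to the rescaled coordinates. Put
\[
D=(t\partial_{x_0},\partial_Z,\partial_{Z'}),\qquad\rho=1+|Z|+|Z'|.
\]

\begin{prop}\label{p:apriori}
There is $c_2>0$ such that, for any multi-index $\beta$,
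\[
|D^\beta K_t(x_0,Z,Z')|\leq C_\beta\,\rho^{|\beta|}e^{-c_2|Z-Z'|},\qquad|Z|,|Z'|\leq\varepsilon_1/t .
\]
\end{prop}

\begin{proof}
The function $G_{x_0}(Y,Y')$ is the pull-back of the section $G$ by the map
\[
(x_0,Y,Y')\mapsto(\exp_{x_0}Y,\exp_{x_0}Y'),
\]
written in the radial trivialization. By compactness, $d(\exp_{x_0}Y,\exp_{x_0}Y')$ is bounded below by a positive multiple of $|Y-Y'|$ for $|Y|,|Y'|\leq\varepsilon_1$. Let $\widetilde\nabla_\mu$ denote the pulled-back covariant derivatives along the $6n$ coordinates $(x_0,Y,Y')$. By Lemma~\ref{l:cov} and the chain rule, there is $c_2>0$ such that
\begin{equation}\label{e:pull}
\big|(t\widetilde\nabla_{\mu_1})\cdots(t\widetilde\nabla_{\mu_k})G_{x_0}(Y,Y')\big|\leq C_kt^{-2n}e^{-c_2|Y-Y'|/t}.
\end{equation}
We have $\widetilde\nabla=d+p\Gamma+\Gamma'$, where $\Gamma$ and $\Gamma'$ are the connection forms of the pull-backs of $L\boxtimes L^*$ and $E\boxtimes E^*$. They are smooth and independent of $p$. Moreover, $\Gamma$ vanishes at the points $(x_0,0,0)$. Indeed, the frame of the pull-back of $L\boxtimes L^*$ is parallel along the rays in $Y$ and in $Y'$, and on $\{Y=Y'=0\}$ it is the identity of $L_{x_0}$, a parallel section of $\operatorname{End}(L)$.

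Since $Y=tZ$ and $Y'=tZ'$, we can write
\[
D_\mu=t\widetilde\nabla_\mu-A_\mu,\qquad A_\mu=t^{-1}\Gamma_\mu+t\Gamma'_\mu ,
\]
where $A_\mu=O(\rho)$ and $D^\gamma A_\mu=O(1)$ for $|\gamma|\geq1$. By induction, $D^\beta$ is a sum of products of operators $t\widetilde\nabla_\mu$, each multiplied on the left by at most $|\beta|$ factors $D^\gamma A_\mu$, $|\gamma|\geq0$. The assertion now follows from \eqref{e:pull} and \eqref{e:K}.
\end{proof}

\section{The model operator and the coefficients}\label{s:model}
In this section, we define the coefficients $F_{q,r}$ and determine their form.

We first recall the diagonalization of $\mathcal L_0$ (cf.\ \cite[Section 1.4]{MM08}). At a given $x_0$, choose the orthonormal basis so that $Je_{2l-1}=e_{2l}$ and $2\pi J_0e_{2l-1}=a_le_{2l}$, $l=1,\ldots,n$. Then $a_l\geq\mu_0$ and $\tau(x_0)=\sum_la_l$. Put $z_l=Z_{2l-1}+iZ_{2l}$ and
\[
b_l=-2\frac\partial{\partial z_l}+\frac{a_l}2\bar z_l,\qquad b_l^+=2\frac\partial{\partial\bar z_l}+\frac{a_l}2z_l,
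\]
and let $\bar b_l$, $\bar b_l^+$ be the complex conjugate operators. We have
\[
\mathcal L_0=\sum_lb_lb_l^+,\qquad[b_l^+,b_l]=[\bar b_l^+,\bar b_l]=2a_l,
\]
and all other pairs of these $4n$ operators commute. After normalization, the Hermite functions $b^\alpha\bar b^\beta\exp(-\frac14\sum_la_l|z_l|^2)$ form an orthonormal basis $\{h_{\alpha\beta}\}$ of $L^2(\mathbb R^{2n})$, and
\[
\mathcal L_0h_{\alpha\beta}=2\Big(\sum_la_l\alpha_l\Big)h_{\alpha\beta}.
\]
Summing $h_{0\beta}(Z)\overline{h_{0\beta}(Z')}$ over $\beta$, one obtains \eqref{e:P}. Note that $b_l^+\mathcal P=0$ and $|\mathcal P(Z,Z')|\leq C\exp(-\mu_0|Z-Z'|^2/4)$.

The operators $b_l$ and $\bar b_l$ raise $\alpha_l$ and $\beta_l$ by one, with the factors $\sqrt{2a_l(\alpha_l+1)}$ and $\sqrt{2a_l(\beta_l+1)}$. Together with their adjoints $b_l^+$, $\bar b_l^+$, they span the same space as the $Z_\mu$ and $\partial_\mu$. This gives the usual description of $\mathcal S$ by Hermite coefficients: for $u=\sum u_{\alpha\beta}h_{\alpha\beta}$, the norm $\|u\|_k$ is equivalent to
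\[
\Big(\sum_{\alpha,\beta}(1+|\alpha|+|\beta|)^k|u_{\alpha\beta}|^2\Big)^{1/2}.
\]
The equivalence is uniform in $x_0$, because the $a_l$ stay in a compact subset of $(0,\infty)$. For $\lambda\in\delta$, the resolvent $R(\lambda)=(\lambda-\mathcal L_0)^{-1}$ is diagonal in this basis, with entries of modulus at most $1/\mu_0$. So it preserves $\mathcal S$, and
\begin{equation}\label{e:R0}
\|R(\lambda)u\|_k\leq C_k\|u\|_k .
\end{equation}
For the same reason, $S(\lambda)=R(\lambda)-\lambda^{-1}\mathcal P$ extends holomorphically to the disc $|\lambda|<2\mu_0$, as an operator bounded in each of these norms.

Define operators on $\mathcal S$ by $T_0(\lambda)=R(\lambda)$ and
\begin{gather}
T_r(\lambda)=\sum_{\substack{r_1+\cdots+r_h=r\\ h,r_1,\ldots,r_h\geq1}}R(\lambda)\mathcal O_{r_1}R(\lambda)\cdots\mathcal O_{r_h}R(\lambda),\qquad r\geq1,\label{e:T}\\
F_{q,r}=\frac1{2\pi i}\int_\delta\lambda^q\,T_r(\lambda)\,d\lambda,\qquad r\geq0.\label{e:F}
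\end{gather}

\begin{prop}\label{p:coeff}
The operator $F_{q,r}$ has the kernel $J_{q,r,x_0}(Z,Z')\mathcal P(Z,Z')$, where $J_{q,r,x_0}$ is a polynomial of degree at most $3r$ and of the parity of $r$, smooth in $x_0$.
\end{prop}

\begin{proof}
Let $\mathcal A_k$ be the space of operators on $\mathcal S$ with kernel $Q(Z,Z')\mathcal P(Z,Z')$, where $Q$ is an $\operatorname{End}(E_{x_0})$-valued polynomial of degree at most $k$ and of the parity of $k$. We identify it with the finite-dimensional space of such polynomials, which does not depend on $x_0$. It is closed under taking adjoints. Since $\mathcal P(Z,Z')$ is a Gaussian, composition with $Z_\mu$ or $\partial_\mu$ on either side maps $\mathcal A_k$ to $\mathcal A_{k+1}$. By Lemma~\ref{l:taylor}(i), composition with $\mathcal O_r$ maps $\mathcal A_k$ to $\mathcal A_{k+r+2}$. These maps are smooth in $x_0$.

The identity $b_l^+(Q\mathcal P)=2(\partial Q/\partial\bar z_l)\mathcal P$ shows that $\mathcal L_0\mathcal A_k\subset\mathcal A_k$. For $\lambda\in\delta$, the endomorphism $A\mapsto(\lambda-\mathcal L_0)A$ of $\mathcal A_k$ is injective, because $\lambda-\mathcal L_0$ is injective on $\mathcal S$. Hence it is invertible, with inverse $A\mapsto R(\lambda)A$, and by Cramer's rule this inverse is smooth in $(\lambda,x_0)$. It follows that left composition with $\mathcal P=\frac1{2\pi i}\int_\delta R(\lambda)d\lambda$ and with $S(\lambda)$ also preserves $\mathcal A_k$ and is smooth in the parameters. Taking adjoints, we get the same for right composition.

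Now substitute $R(\lambda)=\lambda^{-1}\mathcal P+S(\lambda)$ in \eqref{e:T} and expand. The products which contain no factor $\mathcal P$ are holomorphic inside $\delta$ and do not contribute to \eqref{e:F}. Each of the others is obtained from $\mathcal P\in\mathcal A_0$ by the compositions just considered, so it is an element of $\mathcal A_{r+2h}\subset\mathcal A_{3r}$, smooth in $(\lambda,x_0)$. Integrating over $\delta$, we get the assertion for $r\geq1$. Finally, $F_{0,0}=\mathcal P$ and $F_{q,0}=0$ for $q>0$.
\end{proof}

\section{Weak estimates of the remainder}\label{s:weak}
In this section, we prove the expansion on test functions. Put
\[
\mathcal R_k(x_0,Z,Z')=K_t(x_0,Z,Z')-\sum_{r=0}^kt^rF_{q,r,x_0}(Z,Z'),
\]
and denote by the same symbol $\mathcal R_k$ the operator with this kernel.

\begin{prop}\label{p:weak}
For any $k\geq0$ there is $C>0$ such that, for all $\phi,\psi\in C_c^\infty(\{|Z|<\varepsilon_1/t\},E_{x_0})$,
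\begin{equation}\label{e:weak}
|\langle\mathcal R_k\phi,\psi\rangle|\leq Ct^{k+1}\|\phi\|_{4k+3}\|\psi\|_0 .
\end{equation}
Moreover, $F_{q,r}=0$ for $r<2q$.
\end{prop}

\begin{proof}
For $\lambda\in\delta$, put $u=\sum_{r=0}^kt^rT_r(\lambda)\phi\in\mathcal S$. By \eqref{e:R0} and Lemma~\ref{l:taylor}(i), we have $\|T_r(\lambda)\phi\|_l\leq C\|\phi\|_{l+3r}$ for every $l$. By \eqref{e:T}, we have $(\lambda-\mathcal L_0)T_r=\sum_{h=1}^r\mathcal O_hT_{r-h}$ for $r\geq1$, and hence
\[
\Big(\lambda-\sum_{h=0}^kt^h\mathcal O_h\Big)u=\phi-\sum_{\substack{h,r\leq k\\ h+r>k}}t^{h+r}\mathcal O_hT_r(\lambda)\phi .
\]
Combining this with Lemma~\ref{l:taylor}(ii), we obtain
\[
(\lambda-\mathcal L_t)(\chi_tu)=\phi+w,\qquad\|w\|_0\leq Ct^{k+1}\|\phi\|_{4k+3}.
\]
The functions $\chi_tu$, $\phi$ and $w$ have compact support in $\{|Z|<a^X/t\}$. So we may apply $U_t$, and then the resolvent of $H$, to get
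\[
(\lambda-H)^{-1}U_t\phi=U_t(\chi_tu)-(\lambda-H)^{-1}U_tw .
\]
Take the inner product with $U_t\psi$. Since $U_t$ is an isometry and $\chi_t=1$ on the support of $\psi$, the bound in \eqref{e:riesz} gives
\[
\big|\langle(\lambda-H)^{-1}U_t\phi,U_t\psi\rangle-\langle u,\psi\rangle\big|\leq Ct^{k+1}\|\phi\|_{4k+3}\|\psi\|_0 .
\]
Integrating against $\lambda^qd\lambda/2\pi i$ over $\delta$ and using \eqref{e:riesz} and \eqref{e:F}, we arrive at \eqref{e:weak}.

Let $q>0$. By the definition of $\mathcal H_p$, we have $\|H^q\Pi\|\leq C_L^qt^{2q}$. For fixed $\phi,\psi\in C_c^\infty(\mathbb R^{2n},E_{x_0})$, estimate \eqref{e:weak} with $k=2q-1$ therefore shows that $\sum_{r<2q}t^r\langle F_{q,r}\phi,\psi\rangle=O(t^{2q})$ as $t\to0$. So every term of this sum vanishes.
\end{proof}

\section{Interpolation and proof of the main theorem}\label{s:proof}
In this section, we combine Propositions~\ref{p:apriori} and~\ref{p:weak} by means of the following inequality of Landau--Kolmogorov type.

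\begin{lem}\label{l:interp}
Given integers $d\geq1$ and $N,m\geq0$, put $l=d(N+1)+m$. Let $f$ be a smooth function on the cube $[-1,1]^d$, and let $A,B>0$. Suppose that $\|f\|_{C^{m+l}}\leq B$ and that
\[
\Big|\int f(y)\,\phi_1(y_1)\cdots\phi_d(y_d)\,dy\Big|\leq A\prod_{\mu=1}^d\|\phi_\mu\|_{C^N}
\]
for all $\phi_1,\ldots,\phi_d\in C_c^\infty(-1,1)$. Then $|\partial^\beta f(0)|\leq C\sqrt{AB}$ for $|\beta|\leq m$, where $C$ depends only on $d$, $N$ and $m$.
\end{lem}

\begin{proof}
If $A\geq B$, there is nothing to prove, so let $A<B$. Choose $\theta\in C_c^\infty(-1,1)$ with $\int\theta(s)\,ds=1$ and $\int s^k\theta(s)\,ds=0$ for $0<k<l$; a bump function multiplied by a suitable polynomial will do. For $0<h\leq1$, put $\Theta_h(y)=h^{-d}\prod_\mu\theta(y_\mu/h)$. By Taylor's formula,
\[
\Big|\partial^\beta f(0)-\int\Theta_h\,\partial^\beta f\,dy\Big|\leq CBh^l .
\]
On the other hand, by integration by parts and the hypothesis,
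\[
\Big|\int\Theta_h\,\partial^\beta f\,dy\Big|=\Big|\int f\,\partial^\beta\Theta_h\,dy\Big|\leq CAh^{-d-|\beta|-dN}\leq CAh^{-l}.
\]
It remains to choose $h$ so that $h^{2l}=A/B$.
\end{proof}

We can now prove the expansion in the rescaled coordinates. Below, $c_2$ is the constant of Proposition~\ref{p:apriori}.

\begin{thm}\label{t:rescaled}
For any $j,m\geq0$ there are $C,M>0$ such that, for $|\beta|\leq m$ and $|Z|,|Z'|\leq\varepsilon/t$,
\[
\big|\partial^\beta_{x_0,Z,Z'}\mathcal R_j(x_0,Z,Z')\big|\leq Ct^{j+1}\rho^Me^{-c_2|Z-Z'|/2}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{p:coeff}, any derivative of $F_{q,r,x_0}(Z,Z')$ in $(x_0,Z,Z')$ is the product of $\mathcal P(Z,Z')$ and a polynomial with coefficients smooth in $x_0$. Hence, for any $r$ and $\gamma$, there are $C$ and $M$ such that
\begin{equation}\label{e:Fbound}
\big|\partial^\gamma_{x_0,Z,Z'}F_{q,r,x_0}(Z,Z')\big|\leq C\rho^Me^{-c_2|Z-Z'|}.
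\end{equation}

Put $k=2j+2m+1$ and $N=4k+3$. Fix a point $(x_0,Z,Z')$ with $|Z|,|Z'|\leq\varepsilon/t$, and let $f(W,V,V')$ be a matrix entry of
\[
\mathcal R_k(x_0+tW,Z+V,Z'+V'),\qquad(W,V,V')\in[-1,1]^{6n}.
\]
For small $t$, the point $x_0+tW$ stays in a compact subset of the chart, and $|Z+V|,|Z'+V'|<\varepsilon_1/t$. The derivatives of $f$ are entries of the matrices $D^\gamma\mathcal R_k$, and on the cube the weights $\rho$ and $e^{-c_2|Z-Z'|}$ change only by bounded factors. We check the two hypotheses of Lemma~\ref{l:interp} with $d=6n$.

By Proposition~\ref{p:apriori} and \eqref{e:Fbound}, the first one holds with
\[
B=C\rho^{M_1}e^{-c_2|Z-Z'|}
\]
for some $M_1$ depending on $j$ and $m$. For the second one, write a product test function as $\eta(W)\psi(V)\phi(V')$. For each $W$, apply \eqref{e:weak} at the base point $x_0+tW$ to $\phi(\cdot-Z')$ and $\bar\psi(\cdot-Z)$, multiplied by basis vectors of the fiber of $E$, and then integrate against $\eta(W)$. Since $\|\phi(\cdot-Z')\|_N\leq C\rho^N\|\phi\|_{C^N}$, the second hypothesis holds with
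\[
A=Ct^{k+1}\rho^N .
\]
Lemma~\ref{l:interp} now gives, for $|\beta|\leq m$,
\[
|D^\beta\mathcal R_k(x_0,Z,Z')|\leq Ct^{(k+1)/2}\rho^{(N+M_1)/2}e^{-c_2|Z-Z'|/2}.
\]
Replacing $D^\beta$ by $\partial^\beta_{x_0,Z,Z'}$ costs at most a factor $t^{-m}$, and $(k+1)/2-m=j+1$. So $\mathcal R_k$ satisfies the estimate claimed for $\mathcal R_j$. By \eqref{e:Fbound}, so does the difference $\mathcal R_j-\mathcal R_k=\sum_{r=j+1}^kt^rF_{q,r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The form of the coefficients is given by Proposition~\ref{p:coeff}. They do not depend on the frames or on $\chi$, since the $\mathcal O_r$ are the Taylor coefficients of $\mathcal L_t$ at $t=0$. Let $Z,Z'$ denote again the normal coordinates. By \eqref{e:K} and the vanishing of $F_{q,r}$ for $r<2q$, the function differentiated in \eqref{e:main} equals
\[
p^q\,\kappa^{-\frac12}(Z)\,\kappa^{-\frac12}(Z')\,\mathcal R_j(x_0,\sqrt pZ,\sqrt pZ').
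\]
The derivatives of $\kappa^{-1/2}$ are bounded for $|Z|\leq\varepsilon$, and each derivative in $Z$ or $Z'$ produces at most a factor $\sqrt p$. Hence Theorem~\ref{t:rescaled}, with $m+m'$ in place of $m$, gives \eqref{e:main} with $c=c_2/(2\sqrt{\mu_0})$.
\end{proof}

\end{document}
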